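\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{opq}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\BH}{\boldsymbol B(\mathcal H)}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\fscr}{\mathscr F}
\newcommand*{\cscr}{\mathscr C}
\newcommand*{\D}{\mathrm d}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Nonlinear tests for subnormality]{Nonlinear tests for subnormality and conditional positive definiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a nonconstant continuous function $\Phi$ on $[0,\infty)$, we study the bounded Hilbert space operators $T$ for which all the sequences $\{\Phi(\|T^nh\|^2)\}_{n=0}^\infty$ are positive definite, or conditionally positive definite. We show that, whatever $\Phi$ is, such an operator is completely hyperexpansive or a positive multiple of a conditionally positive definite operator, and that it is subnormal if it is a contraction. We then find all $\Phi$ for which either condition characterizes subnormality among all bounded operators. In the positive definite case these are the entire functions with nonnegative Taylor coefficients that vanish at $0$ or satisfy $\liminf_{s\to\infty}\Phi(Rs)\Phi(s/R)/\Phi(s)^2=1$ for every $R>1$. The corresponding question for commuting tuples is answered as well.
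\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $\hh$ be a nonzero complex Hilbert space and $\BH$ the algebra of bounded operators on $\hh$. With $T\in\BH$ and $h\in\hh$ we associate the \emph{orbit sequence}
\[
\gamma_{T,h}=\{\|T^nh\|^2\}_{n=0}^\infty .
\]
A real sequence $\gamma$ is \emph{positive definite} (PD) if $\sum_{i,l}\gamma_{i+l}t_it_l\ge0$ for all finitely supported real sequences $t$. It is \emph{conditionally positive definite} (CPD) if this holds whenever $\sum_it_i=0$. Orbit sequences recognize subnormal operators, that is, restrictions of normal operators to invariant subspaces.

\begin{thm}[\cite{Lam}; see {\cite[Theorem 1.1.1]{JJS}}]\label{lambert}
An operator $T\in\BH$ is subnormal if and only if all its orbit sequences are PD.
\end{thm}

Jab{\l}o\'nski, Jung and Stochel call an operator \emph{CPD} if all its orbit sequences are CPD. Two of their principal results read as follows.

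\begin{thm}[{\cite[Theorems 1.3.1 and 3.4.4]{JJS}}]\label{jjs}
An operator $T\in\BH$ is CPD if and only if there is a compactly supported semispectral measure $M$ on $[0,\infty)$ such that
\[
T^{*n}(I-2T^*T+T^{*2}T^2)T^n=\int x^nM(\D x),\quad n\ge0.
\]
A CPD operator is a subnormal contraction if and only if $\|T^{n+1}h\|^2-\|T^nh\|^2\to0$ for all $h\in\hh$.
\end{thm}

Both theorems concern the case $\Phi(x)=x$ of the following notions. Given $\Phi\colon[0,\infty)\to\rbb$, we say that $T$ is \emph{$\Phi$-PD} (resp.\ \emph{$\Phi$-CPD}) if $\{\Phi(\|T^nh\|^2)\}_{n=0}^\infty$ is PD (resp.\ CPD) for every $h\in\hh$.

Let $\fscr$ be the set of nonconstant entire functions with nonnegative Taylor coefficients at $0$. Subnormal operators are $\Phi$-PD for all $\Phi\in\fscr$. Stochel proved the converse for contractions when $\Phi'(0)>0$, and showed that it can fail without contractivity \cite[Theorem 5.1 and Example 5.4]{Sto}. Whether $\Phi'(0)>0$ is needed was asked in \cite[Problem 1.1.2]{JJS}. This has recently been settled by Aouichaoui, J.~Stochel and J.~B.~Stochel \cite[Proposition 2.5, Corollaries 3.2 and 6.1]{ASS}. For a single operator they prove that
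\begin{itemize}
\item a $\Phi$-CPD contraction is subnormal if $\Phi\in\fscr$ or $\Phi(x)=x^p$ with $p>0$,
\item a $\Phi$-PD operator is subnormal if $\Phi(x)=x^p$ with $p>0$, or if $\Phi\in\fscr$ is a polynomial or vanishes at $0$.
\end{itemize}
These results leave two questions, which are the subject of this paper.

\begin{opq}\label{problem}
{\rm (a)} What remains of Theorem~\ref{jjs} when neither the form of $\Phi$ nor the norm of $T$ is restricted?

{\rm (b)} For exactly which $\Phi$ is subnormality of an arbitrary bounded operator equivalent to its being $\Phi$-PD, or $\Phi$-CPD?
\end{opq}

\subsection{Intuition}
Recall that $T$ is completely hyperexpansive if and only if $-\gamma_{T,h}$ is CPD for all $h$ (see \cite[Theorem 2]{Ath}). Such operators satisfy $\|Th\|\ge\|h\|$ for all $h$. They are the $\Phi$-CPD operators for $\Phi(x)=-x$, so they must appear in any answer to (a). The next example shows two further limitations.

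\begin{exa}\label{dirichlet}
Let $W$ be the unilateral weighted shift with weights $\sqrt{(n+2)/(n+1)}$. For $h\ne0$ we have $\|W^nh\|^2=a+bn$ with $a,b>0$, so $W$ is not subnormal. However, $W$ is $\exp$-PD, and it is $\Phi$-CPD for every quadratic polynomial $\Phi$ with positive leading coefficient. Thus some functions in $\fscr$ do not detect subnormality.

Now put $\Phi(0)=0$ and $\Phi(x)=1/x$ for $x>0$. Since
\[
\frac{4^n}{a+bn}=4^n\int_0^1x^{a+bn-1}\D x,
\]
the non-subnormal strict contraction $\frac12W$ is $\Phi$-PD. Thus some regularity of $\Phi$ at the origin is indispensable.\hfill$\diamondsuit$
\end{exa}

\subsection{Main results and concise description}
Our answer to (a) requires only continuity of $\Phi$. Below, $r(T)$ is the spectral radius of $T$, and the words ``increasing'' and ``decreasing'' are meant in the weak sense.

\begin{thm}\label{mainA}
Let $\Phi\colon[0,\infty)\to\rbb$ be continuous and nonconstant, and let $T\in\BH$ be $\Phi$-CPD. Then the following assertions hold:
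\begin{enumerate}
\item[(i)] if $r(T)<1$, then $T$ is subnormal,
\item[(ii)] if $r(T)=1$, then $T$ is CPD unless $\Phi$ is decreasing, and $T$ is completely hyperexpansive unless $\Phi$ is increasing,
\item[(iii)] if $r(T)>1$, then there is $p>0$ such that $T$ is $x^p$-CPD and $r(T)^{p-1}T$ is CPD,
\item[(iv)] if $T$ is a contraction, or if $T$ is $\Phi$-PD and $\Phi(0)=0$, then $T$ is subnormal.
\end{enumerate}
\end{thm}

In particular, an operator is $\Phi$-CPD for some nonconstant continuous $\Phi$ if and only if it is completely hyperexpansive or $x^p$-CPD for some $p>0$. For a prescribed $\Phi$ the theorem gives necessary conditions only. The scalar in (iii) cannot be omitted (Remark~\ref{scalar}). Theorem~\ref{jjs} now extends as follows.

\begin{cor}\label{corA}
Let $\Phi\colon[0,\infty)\to\rbb$ be continuous and not decreasing, and let $T\in\BH$ be $\Phi$-CPD. Then there are $q>0$, with $q=1$ if $r(T)\le1$, and a compactly supported semispectral measure $M$ on $[0,\infty)$ such that
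\[
T^{*n}(q^2I-2qT^*T+T^{*2}T^2)T^n=\int x^nM(\D x),\quad n\ge0.
\]
Moreover, $T$ is a subnormal contraction if and only if $\|T^nh\|^2=o(n)$ for all $h\in\hh$.
\end{cor}

The answer to (b) depends on the following condition on $\Phi\in\fscr$:
\begin{equation}\tag{L}\label{L}
\liminf_{s\to\infty}\frac{\Phi(Rs)\Phi(s/R)}{\Phi(s)^2}=1\quad\text{for every }R>1.
\end{equation}
It says that a single Taylor term dominates $\Phi$ on intervals of arbitrarily large logarithmic length (Lemma~\ref{dominant}). It holds for polynomials, for all $\Phi\in\fscr$ with $\log\Phi(s)=o(\log^2s)$, and for some functions of arbitrarily fast growth (Remark~\ref{growth}).

\begin{thm}\label{mainB}
For a continuous function $\Phi\colon[0,\infty)\to\rbb$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] a bounded operator is subnormal if and only if it is $\Phi$-PD,
\item[(ii)] $\Phi\in\fscr$, and either $\Phi(0)=0$ or $\Phi$ satisfies \eqref{L}.
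\end{enumerate}
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(iii)] a bounded operator is subnormal if and only if it is $\Phi$-CPD,
\item[(iv)] $\Phi-\Phi(0)$ belongs to $\fscr$, satisfies \eqref{L}, and is neither a monomial nor a polynomial of degree $2$.
\end{enumerate}
\end{thm}

Several ideas used below come from earlier work. Rescaling $h$ to isolate a Taylor term is due to Stochel \cite[Lemma 5.2]{Sto}. The device of perturbing an almost extremal vector and linearizing is that of \cite[Lemmas 2.1--2.3]{ASS}. There the operator is paranormal, and the mixed terms vanish in the limit. Here they do not, and controlling them is the main point of Subsection~\ref{periph}. The necessity of $\Phi\in\fscr$ in Theorem~\ref{mainB} is a direct application of \cite{BGKP}. Lemma~\ref{hankel} is in the spirit of Bisgaard's theorem that sufficiently log-convex sequences are indeterminate moment sequences \cite{Bis}.

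Section~\ref{S2} contains the results on scalar sequences. Theorem~\ref{mainA} is proved in Section~\ref{S3}. Section~\ref{S4} is devoted to Theorem~\ref{mainB}. Its hardest part is Theorem~\ref{shift}, which constructs a non-subnormal $\Phi$-PD weighted shift for every $\Phi\in\fscr$ violating (ii). We end with commuting tuples (Theorem~\ref{tuples}).

\subsection{Notation and terminology}
We write $\rbb_+=[0,\infty)$ and $\zbb_+=\{0,1,2,\ldots\}$. Sequences are indexed by $\zbb_+$. Products, functions, inequalities and limits of sequences are taken termwise, and numbers are identified with constant sequences. We put $(E\gamma)_n=\gamma_{n+1}$ and $\triangle=E-1$.

The notation $\gamma\preceq\gamma'$ means that $\gamma'-\gamma$ is PD. By the Schur product theorem, this relation survives multiplication by a PD sequence.

For a continuous $\Phi\colon\rbb_+\to\rbb$, let $\cscr(\Phi)$ be the smallest convex cone of continuous functions on $\rbb_+$ that contains $\Phi$ and is closed under the dilations $F\mapsto F(s\,\cdot)$, $s>0$, and under pointwise limits. With $F$ it contains $x\mapsto\int F(xu)w(u)\D u$, for any continuous $w\ge0$ on a compact subinterval of $(0,\infty)$. Since $\gamma_{T,\sqrt sh}=s\gamma_{T,h}$, a $\Phi$-PD (resp.\ $\Phi$-CPD) operator is $F$-PD (resp.\ $F$-CPD) for all $F\in\cscr(\Phi)$.

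For $\Phi\in\fscr$ we always write
\[
\Phi(x)=\sum_{k\ge0}a_kx^k,\qquad j=\min\{k\ge1\colon a_k>0\}.
\]
Then $x^j\in\cscr(\Phi-a_0)$, and $x^d\in\cscr(\Phi)$ if $\Phi$ is a polynomial of degree $d$.

\section{Positive definite sequences}\label{S2}
\subsection{Basic facts}
We use the following classical results freely (see \cite{BCR}). A real sequence $\gamma$ is a Stieltjes moment sequence if and only if $\gamma$ and $E\gamma$ are PD. Such a sequence is nonnegative and log-convex, i.e., $\gamma_{n+1}^2\le\gamma_n\gamma_{n+2}$. It is a Hausdorff moment sequence if and only if $\limsup\gamma_n^{1/n}\le1$. The Hausdorff moment sequences are also characterized by $(1-E)^k\gamma\ge0$ for all $k\in\zbb_+$. A compactly supported complex measure on $\rbb$ is determined by its moments. By Schoenberg's theorem, $\gamma$ is CPD if and only if $e^{t\gamma}$ is PD for all $t>0$.

\begin{lem}\label{basic}
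For a real sequence $\gamma$, the following assertions hold:
\begin{enumerate}
\item[(i)] $\gamma$ and $E\gamma$ are CPD if and only if $\triangle^2\gamma$ is a Stieltjes moment sequence,
\item[(ii)] if $\gamma$ and $E\gamma$ are CPD, $\gamma_n=o(n)$ and $\liminf\gamma_n\ge0$, then $\gamma$ is a Hausdorff moment sequence,
\item[(iii)] if $q_1,q_2$ are distinct reals and $(E-q_1)^2\gamma$, $(E-q_2)^2\gamma$ are Hausdorff moment sequences, then so is $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\sum t_i=0$ exactly when $x-1$ divides $\sum t_ix^i$. Hence $\gamma$ is CPD if and only if $\triangle^2\gamma$ is PD.

(ii) By (i) and the growth assumption, $\triangle^2\gamma$ is a Hausdorff moment sequence, so $(1-E)^k\gamma\ge0$ for $k\ge2$. Being convex and $o(n)$, the sequence $\gamma$ is decreasing, and therefore nonnegative. This gives the cases $k=1,0$.

(iii) Let $\mu_i$ represent $(E-q_i)^2\gamma$. Choose real polynomials $f_i$ such that $f_1(x-q_1)^2+f_2(x-q_2)^2=1$. Then $\gamma$ is the moment sequence of the signed measure $\mu=f_1\mu_1+f_2\mu_2$ on $[0,1]$. Comparing moments gives $(x-q_i)^2\mu=\mu_i\ge0$ for $i=1,2$. Hence $\mu\ge0$.
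\end{proof}

Since $E\gamma_{T,h}=\gamma_{T,Th}$, part (i) shows that
\begin{equation}\label{stieltjes}
T\text{ is $\Phi$-CPD}\iff\triangle^2\Phi(\gamma_{T,h})\text{ is a Stieltjes moment sequence for all }h.
\end{equation}

\subsection{Behaviour at the origin}
The next two lemmas replace the Taylor expansion at $0$ for functions that are merely continuous.

\begin{lem}\label{ab}
Let $\Phi\colon\rbb_+\to\rbb_+$ be continuous and nonzero, with $\Phi(0)=0$. If $a,b\ge0$ and $\Phi(x)^2\le\Phi(ax)\Phi(bx)$ for all $x$, then $ab\ge1$.
\end{lem}
\begin{proof}
The function $x\mapsto\max_{[0,x]}\Phi$ satisfies the same hypotheses, so we may assume that $\Phi$ is increasing. Suppose $ab<1$. After interchanging and enlarging $a$ and $b$, we have $a=e^\alpha$ and $b=e^{-\beta}$ with $0\le\alpha<\beta$. As $\Phi(x)>0$ implies $\Phi(bx)>0$, the function $\Phi$ is positive on $(0,\infty)$. Put
\[
\phi(t)=\log\Phi(e^t),\qquad V(t)=\int_t^{t+\alpha}\phi-\int_{t-\beta}^t\phi .
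\]
Then $V'(t)=\phi(t+\alpha)-2\phi(t)+\phi(t-\beta)\ge0$, so $V(t)\le V(0)$ for $t\le0$. But $V(t)\ge(\alpha-\beta)\phi(t)\to\infty$ as $t\to-\infty$, a contradiction.
\end{proof}

\begin{lem}\label{tangent}
Let $\Phi\colon\rbb_+\to\rbb$ be continuous and nonzero, with $\Phi(0)=0$, and let $0<\theta<1$. Suppose that $\{\Phi(s\theta^n)\}_n$ is a Hausdorff moment sequence for every $s>0$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $x^p\in\cscr(\Phi)$ for some $p>0$,
\item[(b)] there are $F_n\in\cscr(\Phi)$ such that $F_n(x)-F_n(1)\to\log x$ for all $x>0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $0\le\Phi(\theta x)\le\Phi(x)$ and $\Phi(x)^2\le\Phi(\theta x)\Phi(x/\theta)$. Hence
\[
\sup\{\Phi(\theta x)/\Phi(x)\colon\Phi(x)>0\}=\theta^p\quad\text{for some }p\ge0,
\]
and $\Phi(\theta x)\le\theta^p\Phi(x)$ for all $x$. Put
\[
F(x)=\int_\theta^1\Phi(xu)u^{-p-1}\D u,\qquad H(x)=x^{-p}F(x)=\int_{\theta x}^x\Phi(v)v^{-p-1}\D v.
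\]
Then $F\in\cscr(\Phi)$. The function $H$ is increasing, because $xH'(x)=x^{-p}(\Phi(x)-\theta^{-p}\Phi(\theta x))\ge0$.

If $0<\rho<\theta^p$, then $\Phi(\theta x)>\rho\Phi(x)>0$ on some interval. By log-convexity, $\Phi(\theta^nx)\ge\rho^n\Phi(x)$ on that interval for all $n$. Therefore $\liminf F(\theta^n)^{1/n}\ge\theta^p$. On the other hand, $\{F(\theta^n)\}_n$ is a Hausdorff moment sequence and $F(\theta^{n+1})\le\theta^pF(\theta^n)$. So its terms are positive and their consecutive ratios increase to $\theta^p$. This means that $H(\theta^{n+1})/H(\theta^n)\to1$. By monotonicity, $H(\theta^nx)/H(\theta^n)\to1$, that is,
\[
F(\theta^nx)/F(\theta^n)\to x^p,\quad x>0.
\]
If $p>0$, this is also true at $x=0$, and (a) holds.

Let $p=0$ and put $G(x)=F(x)-F(\theta x)$. The function $G$ is increasing, since $xG'(x)=\Phi(x)-2\Phi(\theta x)+\Phi(\theta^2x)\ge0$. The tails of the Hausdorff moment sequence $\{G(\theta^n)\}_n$ are $\sum_{k\ge n}G(\theta^k)=F(\theta^n)$, and they do not decay exponentially. So its terms are positive and their consecutive ratios increase to $1$. As before, $G(\theta^nx)/G(\theta^n)\to1$, locally uniformly in $x>0$. The functions
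\[
F_n(x)=\frac1{G(\theta^n)}\int_\theta^1F(\theta^nxu)\frac{\D u}u
\]
belong to $\cscr(\Phi)$ and satisfy $xF_n'(x)=G(\theta^nx)/G(\theta^n)$. This gives (b).
\end{proof}

\subsection{Strong logarithmic convexity}
Set $\lambda_n=\int_{1/2}^1y^n\D y$. It will be essential that the constants in the following estimate do not depend on $N$.

\begin{lem}\label{hankel}
There are an absolute constant $K>1$ and constants $C_\delta$, $\delta>0$, with the following property. Let $N\in\zbb_+$, and let $\sigma$ be a Stieltjes moment sequence with positive terms such that
\[
\sigma_{n-1}\sigma_{n+1}\ge(1+\delta)\sigma_n^2,\quad n>2N.
\]
Then for every finitely supported real sequence $t$ and every $i\in\zbb_+$,
\[
\sqrt{\sigma_{2i}}\,|t_i|\le C_\delta K^{\max(i,N)}\Big(\sum_{k,l}\sigma_{k+l}\lambda_{k+l}t_kt_l\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $\ell_n(y)=\sum_i\ell_{n,i}y^i$ be the orthonormal Legendre polynomials of $[\frac12,1]$. By their three-term recurrence, $\max_i|\ell_{n,i}|$ grows at most exponentially in $n$. Hence there is an absolute constant $C_0>1$ such that, for $0\le i\le L$, the polynomial $\psi_{i,L}=\sum_{n\le L}\ell_{n,i}\ell_n$ satisfies in $L^2[\frac12,1]$
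\[
\|\psi_{i,L}\|\le C_0^{L+1},\qquad\langle y^l,\psi_{i,L}\rangle=\delta_{il}\quad(0\le l\le L).
\]
Put $K=C_0^2$ and $\eta=\frac1{16}\log(1+\delta)$. Choose $L_0\in\zbb_+$ such that
\[
\sum_{l>L_0}(C_0K)^le^{-\eta l^2}\le\tfrac12 .
\]

Let $\mu$ represent $\sigma$, and consider the unit vectors $e_l=x^l/\sqrt{\sigma_{2l}}$ in $L^2(\mu)$. Put $d_n=\log(\sigma_{n-1}\sigma_{n+1}/\sigma_n^2)\ge0$. If $l>2\max(i,N)$, then, keeping only the terms with $k\ge0$,
\[
\log\frac{\sigma_{2i}\sigma_{2l}}{\sigma_{i+l}^2}=\sum_{|k|<l-i}(l-i-|k|)\,d_{i+l+k}\ge\frac{(l-i)^2}2\log(1+\delta)\ge2\eta l^2.
\]
Thus $0\le\langle e_l,e_i\rangle\le e^{-\eta l^2}$ for such $l$.

Write $s_l=\sqrt{\sigma_{2l}}\,t_l$ and $f=\sum_ls_l\,e_l\otimes y^l\in L^2(\mu)\otimes L^2[\frac12,1]$. Then $\|f\|^2=\sum\sigma_{k+l}\lambda_{k+l}t_kt_l$. It suffices to prove the estimate for an index $i$ that maximizes $K^{-\max(i,N)}|s_i|$. Put $L=2\max(i,N)+L_0$. For $l>L$ we have $|s_l|\le K^l|s_i|$ and $|\langle y^l,\psi_{i,L}\rangle|\le C_0^l$. Therefore
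\[
|\langle f,e_i\otimes\psi_{i,L}\rangle-s_i|\le|s_i|\sum_{l>L}(C_0K)^le^{-\eta l^2}\le\tfrac12|s_i|.
\]
It follows that $|s_i|\le2C_0^{L+1}\|f\|=2C_0^{L_0+1}K^{\max(i,N)}\|f\|$.
\end{proof}

\subsection{A signed measure with positive powers}
Let $*$ denote multiplicative convolution of measures on $(0,1]$. It corresponds to multiplication of moment sequences.

\begin{lem}\label{xi}
Let $\rho,\eps\in(0,\frac12]$ and $q=\rho^3$. Define measures on $(0,1]$ by
\[
\xi_+=\D x+\sum_{i\ge1,\ i\ne3}\rho^i\delta_{\rho^i},\qquad\xi=\xi_+-\eps q\,\delta_q .
\]
Then
\begin{enumerate}
\item[(i)] $0\le\int x^n\D\xi\le\xi_+((0,1])\le2$ for all $n\in\zbb_+$,
\item[(ii)] $q\delta_q*\xi_+\le\xi_+$,
\item[(iii)] $\xi^{*k}\ge0$ for all $k\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) is clear. Assertion (ii) holds because $\rho^i\delta_{\rho^i}*\D x$ is Lebesgue measure on $(0,\rho^i]$ and $q\delta_q*\rho^i\delta_{\rho^i}=\rho^{i+3}\delta_{\rho^{i+3}}$.

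(iii) Write $\xi=\D x+\alpha$. The atomic part $\alpha$ is obtained by substituting $\rho\delta_\rho$ for $z$ in
\[
f(z)=z+z^2-\eps z^3+z^4+\cdots=z\big((1-z)^{-1}-bz^2\big),\qquad b=1+\eps\le\tfrac32 .
\]
The partial sums of the coefficients of $f$ are nonnegative, so $\alpha*\D x\ge0$. Next,
\begin{align*}
f^2/z^2&=\big[(1-z)^{-2}-2bz^2(1-z)^{-1}\big]+b^2z^4,\\
f^3/z^3&=\big[(1-z)^{-3}-3bz^2(1-z)^{-2}\big]+\big[3b^2z^4(1-z)^{-1}-b^3z^6\big].
\end{align*}
Each bracket has nonnegative coefficients. Indeed, $b\le3$, and for $n\ge2$ we have $n+1\ge2b$ and $\binom{n+2}2\ge\frac92(n-1)\ge3b(n-1)$. So $\alpha^{*2},\alpha^{*3}\ge0$, and the binomial formula gives $\xi^{*2},\xi^{*3}\ge0$. Every $k\ge2$ is a sum of twos and threes.
\end{proof}

\section{The structure of $\Phi$-CPD operators}\label{S3}
\subsection{Perturbing peripheral vectors}\label{periph}
We begin with a linearization that needs no assumption on the norm.

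\begin{lem}\label{linear}
Let $S\in\BH$ with $r(S)=1$, let $h\in\hh$, and put $\beta=\gamma_{S,h}$. There is a complex sequence $c$ with $|c|^2\le\beta$ such that, for every $z\in\cbb$,
\[
\beta^{[z]}:=1+2\re(zc)+|z|^2\beta
\]
is a limit of orbit sequences of $S$.

Moreover, let $\phi\colon\rbb_+\to\rbb$ be continuous and of class $C^2$ near $1$, with $\phi'(1)\ne0$. Let $\Lambda$ be a finite real linear combination of coordinate functionals such that $\Lambda(1)=0$ and $\Lambda(\phi(\gamma_{S,f}))\ge0$ for all $f\in\hh$. Then $\Lambda(c)=0$ and
\begin{equation}\label{second}
\Lambda\big(\phi'(1)\beta+2\phi''(1)(\re\zeta c)^2\big)\ge0,\quad|\zeta|=1.
\end{equation}
\end{lem}
\begin{proof}
Boundary points of the spectrum are approximate eigenvalues, and multiplying $S$ by a unimodular constant does not affect its orbit sequences. So we may assume that $Sg_m-g_m\to0$ for some unit vectors $g_m$ converging weakly to a vector $g$. Put $c_n=\langle S^nh,g\rangle$. Then $|c|^2\le\beta$ and $\|S^n(g_m+zh)\|^2\to\beta_n^{[z]}$.

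For real $t\to0$, Taylor's formula gives
\[
0\le\Lambda(\phi(\beta^{[t\zeta]}))=2t\phi'(1)\re(\zeta\Lambda(c))+t^2\Lambda\big(\phi'(1)\beta+2\phi''(1)(\re\zeta c)^2\big)+o(t^2).
\]
As $\zeta$ and the sign of $t$ are arbitrary, both conclusions follow.
\end{proof}

\begin{pro}\label{radiusone}
Let $\Phi\colon\rbb_+\to\rbb$ be continuous, and let $T$ be $\Phi$-CPD with $r(T)=1$. If $\Phi$ is not decreasing, then $T$ is CPD. If $\Phi$ is not increasing, then $T$ is completely hyperexpansive.
\end{pro}
\begin{proof}
Suppose $\Phi$ is not decreasing (resp.\ not increasing). The same is true of $\int\Phi(xu)w(u)\D u$ when $w$ is a smooth probability density concentrated sufficiently near $1$. This function is smooth on $(0,\infty)$. Dilating it, we obtain $\phi\in\cscr(\Phi)$ with $\phi'(1)>0$ (resp.\ $\phi'(1)<0$).

Fix $h$ and apply Lemma~\ref{linear} with $S=T$. By \eqref{stieltjes} we may take $\Lambda(\gamma)=(\triangle^2\gamma)_n$ for any $n$, so $\triangle^2c=0$. Choose $\zeta$ with $\re\zeta(c_1-c_0)=0$. Then $\re\zeta c$ is constant. Now take $\Lambda(\gamma)=\sum\gamma_{i+l}t_it_l$ with $\sum t_i=0$. By \eqref{second}, the sequence $\phi'(1)\gamma_{T,h}$ is CPD.
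\end{proof}

\begin{pro}\label{power}
Let $p>0$, and let $T$ be $x^p$-CPD with $r(T)>1$. Put $S=T/r(T)$ and $q=r(T)^{-2p}$. Then for every $h\in\hh$, the sequence $\beta=\gamma_{S,h}$ converges and $(E-q)^2\beta$ is a Hausdorff moment sequence. In particular, $r(T)^{p-1}T$ is CPD.
\end{pro}
\begin{proof}
Write $D=(E-q)^2$. For any sequence $\gamma$,
\begin{equation}\label{conj}
\triangle^2\{q^{-n}\gamma_n\}_n=\{q^{-n-2}(D\gamma)_n\}_n .
\end{equation}
By \eqref{stieltjes}, \eqref{conj} and $r(S)=1$, the sequence $D(\gamma_{S,f}^p)$ is a Hausdorff moment sequence for every $f\in\hh$. In particular it converges. Since $0<q<1$, convergence of $(E-q)\gamma$ implies that of $\gamma$. Hence $\beta^p$ and $\beta$ converge. If $p=1$, the assertion about $D\beta$ is already proved.

Let $p\ne1$. Apply Lemma~\ref{linear} with $\phi(x)=x^p$ and $\Lambda(\gamma)=((1-E)^kD\gamma)_n$, where $k\ge1$ and $n\ge0$. We get $(1-E)Dc=0$, so
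\[
c_n=a+(b+b'n)q^n
\]
for some $a,b,b'\in\cbb$. We also get that
\begin{equation}\label{phase}
(1-E)D\big(\beta+2(p-1)(\re\zeta c)^2\big)
\end{equation}
is a Hausdorff moment sequence whenever $|\zeta|=1$.

We claim that $b'=0$. Subtract the sequences \eqref{phase} for $\zeta$ and $\mathrm i\zeta$, and use $(\re\zeta c)^2-(\re\mathrm i\zeta c)^2=\re(\zeta^2c^2)$. Taking $\zeta^2=1$ and $\zeta^2=\mathrm i$, we see that $(1-E)D(c^2)$ is the moment sequence of a complex measure $\nu$ on $[0,1]$. On the other hand,
\[
\big((1-E)D(c^2)\big)_n=w(n)q^{2n},
\]
where $w$ is a polynomial of degree at most $2$ whose coefficient of $n^2$ is $b'^2(1-q^2)(q^2-q)^2$. This sequence is annihilated by $(E-q^2)^3$. So $(x-q^2)^3\nu=0$, and $\nu$ is concentrated at $q^2$. Thus $w$ is constant and $b'=0$.

Choose $\zeta$ with $\re\zeta b=0$. Then $\re\zeta c$ is constant, and \eqref{phase} yields $(1-E)^kD\beta\ge0$ for $k\ge1$. The decreasing sequence $D\beta$ tends to $(1-q)^2\lim\beta_n\ge0$, so the inequality holds for $k=0$ too. Hence $D\beta$ is a Hausdorff moment sequence.

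Finally, the orbit sequences of $r(T)^{p-1}T$ are $\{q^{-n}\beta_n\}_n$. They are CPD by \eqref{conj} and Lemma~\ref{basic}(i).
\end{proof}

\subsection{Arbitrary continuous functions}
When the spectral radius is neither $0$ nor $1$, a general test can be replaced by a power.

\begin{lem}\label{reduce}
Let $\Phi\colon\rbb_+\to\rbb$ be continuous and nonzero, with $\Phi(0)=0$. Let $T$ be $\Phi$-CPD with $r(T)\notin\{0,1\}$. Then $T$ is subnormal, or $x^p\in\cscr(\Phi)$ for some $p>0$.
\end{lem}
\begin{proof}
Put $\tau=r(T)^2$ and $\theta=\min(\tau,1/\tau)$. Lemma~\ref{linear}, applied to $T/r(T)$ with $z=0$, shows that $\{\Phi(s\tau^n)\}_n$ is CPD for every $s>0$. The first $2k+1$ terms of $\{\Phi(s\tau^{-n})\}_n$ are those of $\{\Phi(s\tau^{-2k}\tau^n)\}_n$ in reverse order, so this sequence is CPD as well. Thus $\{\Phi(s\theta^n)\}_n$ is CPD for every $s>0$, and it tends to $0$. By Lemma~\ref{basic}(ii), the hypotheses of Lemma~\ref{tangent} hold.

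In case (a) of that lemma we are done. In case (b), $\log\gamma_{T,h}$ is CPD, and hence $\gamma_{T,h}$ is PD, whenever $T^nh\ne0$ for all $n$. Since $T$ is not nilpotent, such vectors are dense by Baire's theorem. So $T$ is subnormal by Theorem~\ref{lambert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Subtracting a constant from $\Phi$ does not change the class of $\Phi$-CPD operators, so we may assume $\Phi(0)=0$. Assertion (ii) is Proposition~\ref{radiusone}. Assertion (iii) follows from Lemma~\ref{reduce} and Proposition~\ref{power}; if $T$ is subnormal, take $p=1$. We prove (i) and (iv) in three steps.

{\sc Step 1.} \emph{If $\|T\|=r(T)=1$, then $T$ is subnormal.} By (ii), $T$ is CPD or completely hyperexpansive. In the first case apply Lemma~\ref{basic}(ii) and Theorem~\ref{lambert}. In the second case $T$ is an isometry.

{\sc Step 2.} \emph{If $T$ is $\Phi$-PD, then $T$ is subnormal.} Here $\Phi\ge0$. If $\gamma=\gamma_{T,h}$ and $\gamma_1\ne0$, then $\Phi(s\gamma_1)^2\le\Phi(s\gamma_0)\Phi(s\gamma_2)$ for all $s\ge0$. Lemma~\ref{ab} gives $\gamma_1^2\le\gamma_0\gamma_2$. So all orbit sequences are log-convex. Hence $\|T^nh\|\ge\|Th\|^n$ for unit vectors $h$, and $r(T)=\|T\|$.

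By Step 1 we may assume $r(T)\notin\{0,1\}$. By Lemma~\ref{reduce} we may then assume that $T$ is $x^p$-PD for some $p>0$. So is $T/\|T\|$, and Step 1 applies to this operator with $x^p$ in place of $\Phi$.

{\sc Step 3.} \emph{If $r(T)<1$, then $T$ is subnormal.} The sequences $\Phi(\gamma_{T,h})$ tend to $0$, so they are PD by Lemma~\ref{basic}(ii). Now use Step 2.

Step 3 is (i), and the three steps together give (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
By Theorem~\ref{mainA}, $q^{-1/2}T$ is CPD, where $q=1$ if $r(T)\le1$ and $q=r(T)^{2-2p}$ otherwise. Theorem~\ref{jjs} and a rescaling of the measure give the representation. If $\|T^nh\|^2=o(n)$ for all $h$, then $r(T)\le1$ by uniform boundedness, so $T$ is CPD. By Lemma~\ref{basic}(ii), its orbit sequences are Hausdorff moment sequences. Hence $T$ is a subnormal contraction. The converse is obvious.
\end{proof}

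\section{Functions that characterize subnormality}\label{S4}
\subsection{Dominant terms}
Write $J_\Phi(s,R)=\Phi(Rs)\Phi(s/R)/\Phi(s)^2$. We first express \eqref{L} through Taylor coefficients.

\begin{lem}\label{dominant}
For $\Phi\in\fscr$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ satisfies \eqref{L},
\item[(ii)] there are $s_m\to\infty$ and integers $k_m\ge1$ with $a_{k_m}>0$ such that
\[
\sum_{l\ne k_m}a_ls_m^lR^{|l-k_m|}=o(a_{k_m}s_m^{k_m})\quad\text{for every }R>1.
\]
\end{enumerate}
If {\rm(ii)} holds, then, uniformly on compact subsets of $(0,\infty)$,
\begin{equation}\label{mono}
\Phi(s_mx)=a_{k_m}(s_mx)^{k_m}(1+o(1)),
\end{equation}
and $k_m\to\infty$ unless $\Phi$ is a polynomial. If \eqref{L} fails, then there are $R_0>1$ and $\delta>0$ such that
\begin{equation}\label{strong}
J_{\Phi'}(s,R)\ge1+\delta,\quad s\ge1,\ R\ge R_0.
\end{equation}
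\end{lem}
\begin{proof}
With the probabilities $\pi_k=a_ks^k/\Phi(s)$ we have
\begin{equation}\label{cosh}
J_\Phi(s,R)-1=\sum_{k,l}\pi_k\pi_l\big(\cosh((k-l)\log R)-1\big).
\end{equation}
For $R\ge4$ the right-hand side is at least $\frac14\sum_k\pi_k\sum_{l\ne k}\pi_lR^{|l-k|}$.

(i)$\Rightarrow$(ii) For $m\ge4$ choose $s_m\ge m$ with $J_\Phi(s_m,m)\le1+1/m$. At $s=s_m$ there is $k_m$ such that $\sum_{l\ne k_m}\pi_lm^{|l-k_m|}\le4/m$. Then $\pi_{k_m}\to1$. As $\pi_0\to0$, we have $k_m\ge1$ for large $m$, and (ii) follows.

(ii)$\Rightarrow$(i) Condition (ii) gives \eqref{mono}, which gives \eqref{L}. Note also that if $k_m=k$ infinitely often, then (ii) forces $a_l=0$ for all $l>k$.

For the last assertion, suppose that $\Psi(x)=x\Phi'(x)=\sum la_lx^l$ satisfies (ii). Then so does $\Phi$. Indeed, the terms with $l\ge1$ are controlled because $k/l\le2^{|l-k|}$ for $k,l\ge1$. The term with $l=0$ is controlled because
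\[
a_0R^{k_m}=o(a_js_m^jR^{k_m-j})=o(a_{k_m}s_m^{k_m}).
\]
So if \eqref{L} fails for $\Phi$, then $\liminf_{s\to\infty}J_\Psi(s,R_0)>1$ for some $R_0>1$. In particular $\Psi$ is not a monomial. By \eqref{cosh}, $J_\Psi(s,R)$ exceeds $1$ for all $s>0$ and $R>1$, and it increases with $R$. Since $J_\Psi=J_{\Phi'}$ is continuous, \eqref{strong} follows.
\end{proof}

\begin{rem}\label{growth}
a) If \eqref{L} fails, then for some $R>1$ the second differences of $\{\log\Phi(R^n)\}_n$ eventually exceed a positive constant. Hence \eqref{L} holds whenever $\liminf_{s\to\infty}\log\Phi(s)/\log^2s=0$.

b) If all $a_k$ are positive and $\inf_ka_{k-1}a_{k+1}/a_k^2>0$, then condition (ii) above fails. This applies to $\exp$, to $\cosh\sqrt x$, and to $\sum_k\theta^{k^2}x^k$ with $0<\theta<1$. For the last function $\log\Phi(s)\sim\log^2s/(4\log\theta^{-1})$, so the growth condition in a) is optimal.

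c) The function $1+\sum_{m\ge1}(x/m!)^{k_m}$ satisfies \eqref{mono} with $s_m=m!\sqrt{m+1}$, provided $k_m$ increases fast enough. So \eqref{L} is compatible with arbitrarily fast growth.\hfill$\diamondsuit$
\end{rem}

\begin{pro}\label{suff}
Let $\Phi\in\fscr$. Assume that either $\Phi$ is transcendental and satisfies \eqref{L}, or $\Phi$ is a polynomial of degree $d>\max(2,j)$. Then every $\Phi$-CPD operator $T$ is subnormal.
\end{pro}
\begin{proof}
The operator $T$ is $x^j$-CPD, and in the polynomial case it is also $x^d$-CPD. In the transcendental case take $s_m$ and $k_m\to\infty$ from Lemma~\ref{dominant}. By Theorem~\ref{mainA}(i) we may assume $r(T)\ge1$.

{\sc Case 1.} $r(T)=1$.

By Theorem~\ref{mainA}(iv), it suffices to show that $T$ is a contraction. Otherwise some orbit sequence $\gamma$ has $\gamma_1>\gamma_0>0$. Since $T$ is CPD by Theorem~\ref{mainA}(ii), $\gamma$ is convex. So it is strictly increasing and grows at least linearly.

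In the polynomial case, $\triangle^2(\gamma^d)$ is a Hausdorff moment sequence by \eqref{stieltjes}. Thus $\gamma_n^d=O(n^2)$, which is impossible for $d\ge3$.

In the transcendental case, \eqref{mono} gives
\[
\big(\triangle^2\Phi(s_m\gamma)\big)_n=a_{k_m}(s_m\gamma_{n+2})^{k_m}(1+o(1)),\quad m\to\infty.
\]
The left-hand side is log-convex in $n$ by \eqref{stieltjes}. Taking $k_m$th roots, we find that $E^2\gamma$ is log-convex. Hence $\gamma_{n+2}\ge\gamma_2(\gamma_3/\gamma_2)^n$, contrary to $r(T)=1$.

{\sc Case 2.} $\tau:=r(T)^2>1$.

Fix $h$, and put $S=T/r(T)$ and $\beta=\gamma_{S,h}$. By Proposition~\ref{power}, $\beta$ is bounded and $(E-\tau^{-j})^2\beta$ is a Hausdorff moment sequence. In view of Lemma~\ref{basic}(iii) and Theorem~\ref{lambert}, it suffices to find $q\ne\tau^{-j}$ such that $(E-q)^2\beta$ is a Hausdorff moment sequence. In the polynomial case, Proposition~\ref{power} provides $q=\tau^{-d}$. We show that $q=0$ works in the transcendental case.

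Let $c$ and $\beta^{[z]}$ be as in Lemma~\ref{linear}, and let $z_m\to0$. By that lemma and \eqref{stieltjes}, $\triangle^2\{\Phi(s_m\tau^n\beta_n^{[z_m]})\}_n$ is a Stieltjes moment sequence for each $m$. By \eqref{mono} and $\tau>1$, its $n$th term is
\[
a_{k_m}(s_m\tau^{n+2})^{k_m}\big(\beta^{[z_m]}_{n+2}\big)^{k_m}(1+o(1)),\quad m\to\infty.
\]
Consequently, if $(E^2\beta^{[z_m]})^{k_m}$ converges, then its limit is a Stieltjes moment sequence.

First take $z_m=z/k_m$. The limit is $\exp(2\re(zE^2c))$, so $\re(zE^2c)$ is convex for every $z\in\cbb$. Thus $E^2c$ is affine and, being bounded, constant. Next take $z_m=\zeta\sqrt{t/k_m}$, where $t>0$, $|\zeta|=1$ and $\re\zeta c_2=0$. The limit is $\exp(tE^2\beta)$. By Schoenberg's theorem, $E^2\beta$ and $E^3\beta$ are CPD. By Lemma~\ref{basic}(ii), $E^2\beta$ is a Hausdorff moment sequence.
\end{proof}

\subsection{A non-subnormal weighted shift}
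We now show that \eqref{L} is necessary. The orbit sequences of the shift below have the form $u+v$, where $u,v^2,v^3,\ldots$ are PD. Hence only the linear term in the Taylor expansion of $\Phi(u+v)$ has to be estimated.

\begin{thm}\label{shift}
Let $\Phi\in\fscr$ be such that $\Phi(0)>0$ and \eqref{L} fails. If $\tau$ is large enough, $\rho=\tau^{-j/3}$, and $\eps>0$ is small enough $($depending on $\tau)$, then the unilateral weighted shift $T$ with weights $\sqrt{\omega_{n+1}/\omega_n}$, where
\[
\omega_n=\tau^n\Big(\frac1{n+1}+\frac1{1-\rho^{n+1}}-(1+\eps)\rho^{3(n+1)}\Big),
\]
is bounded and $\Phi$-PD, but not subnormal.
\end{thm}
\begin{proof}
Take $R_0,\delta$ from \eqref{strong} and $K,C_\delta$ from Lemma~\ref{hankel}. Choose $C_1$ such that
\[
\Phi'(x)-ja_jx^{j-1}\le C_1x\Phi'(x),\quad0<x\le3.
\]
Let $\tau\ge\max(8,3R_0,2K)$ and $C_2=\max(1,3C_1\tau^2)$. Let $\eps>0$ satisfy
\begin{equation}\label{eps}
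2j^2\eps\le1,\qquad ja_j\eps\le a_0,\qquad8C_2C_\delta^2\eps\le1.
\end{equation}
Put $q=\rho^3=\tau^{-j}$, and let $\xi,\xi_+$ be as in Lemma~\ref{xi}. Then
\[
\omega_n=\tau^n\int x^n\D(\delta_1+\xi),\qquad\tau^n\le\omega_n\le3\tau^n.
\]
So $T$ is bounded and $r(T)^2=\tau$. The measure $\delta_1+\xi$ has a negative atom, so the bounded sequence $\{\omega_n\tau^{-n}\}_n$ is not a Stieltjes moment sequence. Since $\omega$ is an orbit sequence of $T$, the shift is not subnormal.

Fix a nonzero $h=\{h_k\}\in\ell^2$ and put $\gamma=\gamma_{T,h}$. We must show that $\Phi(\gamma)$ is PD.

{\sc Step 1.} \emph{Reduction to the linear term.}

We have
\[
\gamma_n=\sum_k|h_k|^2\frac{\omega_{n+k}}{\omega_k}=\tau^n\int x^nP(x)\,\D(\delta_1+\xi),\qquad P(x):=\sum_k|h_k|^2\frac{\tau^k}{\omega_k}x^k.
\]
Put $A=P(1)$ and $B=P(q)$, so that $0<B\le A$. The function $t\mapsto\log P(e^t)$ is convex and increasing on $(-\infty,0]$. Hence, with $\kappa=qP'(q)/P(q)\ge0$,
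\begin{equation}\label{P}
P(x)\ge Q(x):=B(x/q)^\kappa\quad\text{and}\quad BP(x)\le AP(qx),\qquad0<x\le1.
\end{equation}
Define the Stieltjes moment sequences
\begin{align*}
g_n&=A\tau^n,&w_n&=\tau^n\int x^n(P-Q)\,\D\xi_+,\\
v_n^+&=\tau^n\int x^nQ\,\D\xi_+,&v_n^-&=\eps qB(\tau q)^n,
\end{align*}
and put $u=g+w$ and $v=v^+-v^-$. As $P(q)=Q(q)$, we have $\gamma=u+v$. By Lemma~\ref{xi}(i),
\begin{equation}\label{u}
A\tau^n\le u_n\le3A\tau^n.
\end{equation}

The sequence $\{\tau^{-kn}v_n^k\}_n$ is the moment sequence of $(Q\xi)^{*k}=(Bq^{-\kappa})^kx^\kappa\xi^{*k}$. By Lemma~\ref{xi}(iii), $v^k$ is PD for every $k\ge2$. Each $\Phi^{(k)}(u)$ is a Stieltjes moment sequence. Writing $\sigma=\Phi'(u)$, we therefore get
\begin{equation}\label{taylor}
\Phi(\gamma)=\sum_{k\ge0}\frac{\Phi^{(k)}(u)v^k}{k!}\succeq a_0+a_ju^j+\sigma v^+-\sigma v^-.
\end{equation}
Let $N$ be the least nonnegative integer with $A\tau^{2N}\ge1$. Define the PD sequence
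\[
\tilde\sigma=\begin{cases}\sigma&\text{if }N=0,\\ \sigma-ja_ju^{j-1}&\text{if }N\ge1.\end{cases}
\]
By \eqref{taylor}, it suffices to prove that
\begin{align}
\tilde\sigma v^-&\preceq\tfrac12\sigma v^+,\label{goal1}\\
ja_ju^{j-1}v^-&\preceq a_0+a_ju^j+\tfrac12\sigma v^+\quad\text{if }N\ge1.\label{goal2}
\end{align}

{\sc Step 2.} \emph{Proof of \eqref{goal1}.}

Let $n>2N$ and $R=u_n/u_{n-1}$. By \eqref{u}, $u_n\ge1$ and $R\ge\tau/3\ge R_0$. By log-convexity, $u_{n+1}\ge Ru_n$. So \eqref{strong} gives
\[
\sigma_{n-1}\sigma_{n+1}\ge\Phi'(u_n/R)\Phi'(Ru_n)\ge(1+\delta)\sigma_n^2,
\]
and Lemma~\ref{hankel} applies to $\sigma$. Next, we claim that
\begin{equation}\label{diag}
q^{2i}\tilde\sigma_{2i}\le C_2\,\tau^{-2\max(i,N)}\sigma_{2i},\quad i\in\zbb_+.
\end{equation}
For $i\ge N$ this is clear, since $q\le1/\tau$. For $i<N$ we have $A<\tau^{2-2N}$ and $u_{2i}\le3A\tau^{2i}\le3$. Hence
\[
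q^{2i}\tilde\sigma_{2i}\le\tau^{-2i}C_1u_{2i}\sigma_{2i}\le3C_1A\sigma_{2i}\le C_2\tau^{-2N}\sigma_{2i}.
\]

Let $t$ be a finitely supported real sequence. Since $\tilde\sigma$ is PD, we have $|\tilde\sigma_{i+l}|\le(\tilde\sigma_{2i}\tilde\sigma_{2l})^{1/2}$. Using \eqref{diag}, Lemma~\ref{hankel} and $(K/\tau)^{\max(i,N)}\le2^{-i}$, we obtain
\[
\sum_{i,l}q^{i+l}\tilde\sigma_{i+l}t_it_l\le\Big(\sum_iq^i\sqrt{\tilde\sigma_{2i}}\,|t_i|\Big)^2\le4C_2C_\delta^2\sum_{i,l}\sigma_{i+l}\lambda_{i+l}t_it_l.
\]
By \eqref{eps}, it follows that $\tilde\sigma v^-\preceq\frac12\sigma\cdot\{B\tau^n\lambda_n\}_n$. Finally, $Q\ge B$ on $[\frac12,1]$, so $\{B\tau^n\lambda_n\}_n\preceq v^+$. This proves \eqref{goal1}.

{\sc Step 3.} \emph{Proof of \eqref{goal2}.}

Here $B\le A<1$. Since $\tau^jq=1$, the sequence $g^{j-1}v^-$ is the constant $\eps qBA^{j-1}\le\eps$. If $j=1$, then \eqref{goal2} follows from \eqref{eps}.

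Let $j\ge2$. By \eqref{P} and Lemma~\ref{xi}(ii),
\[
qB\delta_q*(P\xi_+)\le AP\cdot(q\delta_q*\xi_+)\le AP\xi_+ .
\]
Passing to moments gives $(w+v^+)v^-\preceq\eps g(w+v^+)$. Hence $wv^-\preceq\eps u(u+v^+)$. Moreover,
\[
u^{j-1}=g^{j-1}+w\sum_{i=0}^{j-2}g^iu^{j-2-i}\preceq g^{j-1}+(j-1)wu^{j-2}.
\]
Combining these relations with \eqref{eps}, we arrive at
\[
ja_ju^{j-1}v^-\preceq ja_j\eps+j^2a_j\eps\,(u^j+u^{j-1}v^+)\preceq a_0+a_ju^j+\tfrac12a_ju^{j-1}v^+.
\]
As $a_ju^{j-1}\preceq\sigma$, this gives \eqref{goal2} and completes the proof.
\end{proof}

\begin{rem}\label{scalar}
For every integer $j\ge1$, Theorem~\ref{shift} applies to $\Phi(x)=\exp(x^j)$. It yields a non-subnormal $x^j$-CPD shift $T$ with $r(T)>1$. By Proposition~\ref{power} and Lemma~\ref{basic}(iii), such an operator is not $x^p$-CPD for any other $p>0$. In particular, for $j\ge2$ the operator $r(T)^{j-1}T$ is CPD while $T$ is not.\hfill$\diamondsuit$
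\end{rem}

\begin{proof}[Proof of Theorem~\ref{mainB}]
We use the following case of \cite[Theorem 3.2]{BGKP}: a nonconstant continuous function on $\rbb_+$ that maps Hausdorff moment sequences termwise to Hausdorff moment sequences belongs to $\fscr$. Note that every Hausdorff moment sequence is an orbit sequence of a normal operator, namely multiplication by $\sqrt x$ on a space $L^2(\mu)$. Note also that constant functions satisfy neither (i) nor (iii).

(i)$\Rightarrow$(ii) If $\gamma$ is a Hausdorff moment sequence, then $\Phi(\gamma)$ is a bounded Stieltjes moment sequence. Hence $\Phi\in\fscr$. Now apply Theorem~\ref{shift}.

(ii)$\Rightarrow$(i) Subnormal operators are $\Phi$-PD by the Schur product theorem. Conversely, let $T$ be $\Phi$-PD. If $\Phi(0)=0$, apply Theorem~\ref{mainA}(iv). If $\Phi$ is a polynomial of degree $d$, apply the same result to $x^d\in\cscr(\Phi)$. (These two cases are known from \cite{ASS}.) In the remaining case apply Proposition~\ref{suff}.

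(iii)$\Rightarrow$(iv) We may assume $\Phi(0)=0$. Testing the zero operator shows that $\Phi\ge0$. By Lemma~\ref{basic}(ii), $\Phi$ preserves Hausdorff moment sequences, so $\Phi\in\fscr$. Theorem~\ref{shift}, applied to $1+\Phi$, shows that \eqref{L} holds. Monomials are excluded by Remark~\ref{scalar}, and polynomials of degree $2$ by Example~\ref{dirichlet}.

(iv)$\Rightarrow$(iii) Apply the Schur product theorem and Proposition~\ref{suff} to $\Phi-\Phi(0)$.
\end{proof}

\subsection{Several operators}
Let $\boldsymbol T=(T_1,\ldots,T_d)$ be a commuting tuple of bounded operators. Call it $\Phi$-PD if $\alpha\mapsto\Phi(\|\boldsymbol T^\alpha h\|^2)$ is PD on the semigroup $\zbb_+^d$ for every $h$. By the Embry--Lambert--Lubin criterion, $\boldsymbol T$ is jointly subnormal if and only if this holds for $\Phi(x)=x$ (see \cite[(2.1)]{ASS}).

For $d\ge2$ and $\Phi\in\fscr$, it is shown in \cite[Theorem 1.4]{ASS} that the $\Phi$-PD tuples of contractions are exactly the jointly subnormal ones if and only if $\Phi'(0)>0$. The same is shown there for arbitrary tuples when $\Phi$ is a polynomial or $\Phi(0)=0$. We can now complete this result.

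\begin{thm}\label{tuples}
Let $d\ge2$ and $\Phi\in\fscr$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] a commuting $d$-tuple of bounded operators is jointly subnormal if and only if it is $\Phi$-PD,
\item[(ii)] $\Phi'(0)>0$, and either $\Phi(0)=0$ or $\Phi$ satisfies \eqref{L}.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) Use \cite[Theorem 1.4]{ASS}, and apply Theorem~\ref{mainB} to tuples of the form $(T,I,\ldots,I)$.

(ii)$\Rightarrow$(i) Jointly subnormal tuples are $\Phi$-PD by the Schur product theorem. Let $\boldsymbol T$ be $\Phi$-PD, fix $h$, and put $b(\beta)=\|\boldsymbol T^\beta h\|^2$. Since $\Phi'(0)>0$, the function $b$ and all its translates are CPD. So for each nonzero $\alpha\in\zbb_+^d$, the exponentially bounded function
\[
\beta\mapsto b(\beta+2\alpha)-2b(\beta+\alpha)+b(\beta)
\]
is PD together with its translates. It is therefore the moment function of a unique compactly supported measure $\mu_\alpha$ on $\rbb_+^d$ (see \cite[Section 4.2]{BCR}). Comparing moments gives $(x^{\alpha'}-1)^2\mu_\alpha=(x^\alpha-1)^2\mu_{\alpha'}$. Hence there is a measure $\mu$ on $\rbb_+^d\setminus\{(1,\ldots,1)\}$ that agrees with $(x^\alpha-1)^{-2}\mu_\alpha$ on $\{x^\alpha\ne1\}$ for every $\alpha$.

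Each $\boldsymbol T^\alpha$ is $\Phi$-PD, hence subnormal by Theorem~\ref{mainB}. So $\{b(\beta+n\alpha)\}_n$ has a compactly supported representing measure $\nu_{\beta,\alpha}$. Comparing moments again, $(t-1)^2\nu_{\beta,\alpha}$ is the image of $x^\beta\mu_\alpha$ under $x\mapsto x^\alpha$. Thus
\[
b(\beta)=\nu_{\beta,\alpha}(\{1\})+\int_{\{x^\alpha\ne1\}}x^\beta\D\mu .
\]
In particular, all moments of $\mu$ are finite, and
\[
b_0(\beta):=b(\beta)-\int x^\beta\D\mu=\nu_{\beta,\alpha}(\{1\})-\int_{\{x^\alpha=1\}}x^\beta\D\mu .
\]
The right-hand side does not change when $\beta$ is replaced by $\beta+\alpha$. As $\alpha$ is arbitrary, $b_0$ is constant, and $b_0\ge-\mu(\{x^\alpha=1\})$ for every $\alpha\ne0$.

Take $\alpha=(1,k,\ldots,k^{d-1})$ with $k\ge1$. A point $x\ne(1,\ldots,1)$ of $\rbb_+^d$ satisfies $x^\alpha=1$ for only finitely many $k$. So $\mu(\{x^\alpha=1\})\to0$ as $k\to\infty$, and $b_0\ge0$. Therefore $b$ is PD, and $\boldsymbol T$ is jointly subnormal.
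\end{proof}

\end{document}
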